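\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title{Identity-Compatible Auctions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{Zeng} shows that the first-price auction with a concealed number of
bidders is essentially the only optimal, ex-post individually rational auction
in which neither the seller nor any buyer gains from shill bidding. We give a
short proof of this theorem under its original assumptions. The incentive
constraints of the two sides form one chain of inequalities that begins and ends
at the buyers' expected total utility. Every link is therefore tight, and
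tightness in the market with a single buyer is the first-price payment rule. The
same market also yields shorter proofs of Zeng's two impossibility theorems for
auctions that disclose the number of bidders.
\end{abstract}

\noindent\textbf{JEL codes:} D44, D47, D82

\section{Introduction}

A bid does not show who placed it. A seller can pose as a buyer in order to
raise the price, and a buyer can pose as a crowd in order to lower it. If the
number of buyers is random, a head count exposes neither of them, and shill
bidding has to be deterred by the rules of the auction.

\citet{Zeng} determines when this can be done at no cost in revenue. An auction
is \textbf{lit} if it announces the number of bidders and \textbf{dark} if it
does not. The main theorem of that paper, Theorem~3, says that an optimal,
ex-post individually rational dark auction in which neither side gains from
shills is essentially the first-price auction. Theorems~1 and~2 say that no
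optimal lit auction meets these requirements. We reprove all three under their
original assumptions and keep their numbering. Our main contribution is the
proof of Theorem~\ref{thm:dark}.

The difficulty in that theorem is that payments are almost unrestricted. They
may depend on the number of bidders and on every losing bid, and losers may be
subsidized. The original proof has three stages. It shows that nothing is paid
when the object goes unsold. It bounds revenue from below by the first-price bid
when the object is sold. It then excludes subsidies financed by the winner,
using a sum of payment discrepancies weighted by the buyers' values.

We follow the buyers' \textbf{total utility} instead of their payments. Take a
group of buyers and let an independent group of rivals arrive. The seller could
have invented the rivals, so their arrival cannot hurt the group unless they
outbid it. The group could have been invented by its highest member, so it
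cannot expect more than she does by herself. Averaged with the right weight,
these two inequalities lead from expected total utility back to itself, so both
are equalities. For a group with one member, the first equality says that a
buyer gets nothing when outbid, and otherwise gets what she would get alone.
This is the first-price rule. Unsold objects and subsidies need no separate
argument, and the first-price bid enters only in the last line.

The market with one buyer also settles the two lit theorems. Each follows by
showing that, with one shill, the seller could charge a lone buyer at least the
monopoly price whenever her value exceeds it, and sometimes more.

\paragraph{Related Literature}

The model and the three theorems are due to \citet{Zeng}. So are the two
deviations behind Theorem~\ref{thm:dark}: a buyer submits a whole profile of
reports, and her rivals are viewed as the seller's shills. Zeng's extension to
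interdependent values also turns a revenue bound into an equality by averaging,
but then still uses the weighted payment argument. What we add is the closed
chain of utilities and the observation that its equality case at one buyer is
already the theorem. Our proof of Theorem~\ref{thm:ir} replaces Zeng's randomized
shill and change of measure with a direct bound. Our proof of
Theorem~\ref{thm:bb} is a shortening of Zeng's. It keeps the low shill that
either side could use, and dispenses with the envelope argument for payments
made through two identities.

Bounding a payment by the most that the seller could extract, given the buyer's
own message, is a familiar device. It underlies the pay-as-bid results of
\citet{AL} for credible static auctions and of \citet{KKR} for strongly
shill-proof auctions. \citet{GY} use fake bids to reduce many bidders to one in
transaction fee mechanisms, and \citet{Zeng} uses the one-buyer bound for lit
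auctions. The counting identity \eqref{eq:count} and the bid function
\eqref{eq:beta} are standard under population uncertainty
\citep{MM,HKL,Milchtaich}. Lemma~\ref{lem:myerson} is the argument of
\citet{Myerson}, included so that the proofs are self-contained.

\paragraph{Outline of the Paper}
Sections~\ref{sec:model} and~\ref{sec:identity} give the model and the
constraints on shill bidding. Section~\ref{sec:results} states the theorems,
Section~\ref{sec:discussion} comments on the proof, and
Section~\ref{sec:conclusion} closes with a question. Complete proofs are in
Appendix~\ref{app:proofs}. The proof of the main theorem,
Appendix~\ref{app:dark}, relies only on \eqref{eq:count} and
Lemma~\ref{lem:myerson} and can be read first.

\section{Model}
\label{sec:model}

\subsection{Environment}

One object is for sale. The number of buyers \(N\) has mean
\(\lambda\in(0,\infty)\) and probabilities \(\gamma_n=\Pr(N=n)\). Values are
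independent of one another and of \(N\), with a common distribution \(F\) that
has a continuous positive density \(f\) on \([0,1]\). Whatever her value, a buyer
assigns probability \(p_n=n\gamma_n/\lambda\) to there being \(n\) buyers in all.
This is the \textbf{common-posterior} environment of \citet{Zeng}; see also
\citet{Milchtaich}. We maintain the other two hypotheses of Zeng's theorems
throughout:
\begin{itemize}
  \item \textbf{Full support:} \(\gamma_n>0\) for all \(n\ge1\).
  \item \textbf{Regularity:} \(\phi(x)=x-(1-F(x))/f(x)\) is strictly increasing.
    Its zero \(\rho\) lies in \((0,1)\), because \(\phi(0)<0<\phi(1)\).
\end{itemize}

We use three independent random objects. The \textbf{market}
\(V=(V_1,\dots,V_N)\) is the profile of all buyers' values. The variable \(X\) is
a single draw from \(F\). The \textbf{rivals} \(Y\) are the opponents as a buyer
sees them: with probability \(p_n\), \(Y\) consists of \(n-1\) independent draws
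from \(F\). Write \(\bar v\) for the largest entry of a profile \(v\). Write
\(y<x\) if every entry of the profile \(y\) is below \(x\), which includes the
case where \(y\) is empty. Let
\[
  G(x)=\Pr(Y<x)=\sum_{n\ge1}p_nF(x)^{n-1}\ \ge\ p_1>0 .
\]
Since \(n\gamma_n=\lambda p_n\), every nonnegative or integrable function \(g\)
satisfies
\begin{equation}\label{eq:count}
  \E\Big[\sum_{i\le N}g(V_i,V_{-i})\Big]=\lambda\,\E\big[g(X,Y)\big].
\end{equation}
Any function of the market is taken to be zero when \(N=0\).

\subsection{Lit and Dark Auctions}

For each number \(m\ge1\) of bidders, an auction specifies an anonymous game with
strategy set \(\Sigma^m\), and a prescribed strategy \(S^m:[0,1]\to\Sigma^m\).
The game may be indirect or dynamic. Its outcome is a lottery over who receives
the object, if anyone, and over payments of either sign. In a \textbf{lit}
auction, \(m\) is announced before play. In a \textbf{dark} auction it is
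concealed, so \(\Sigma^m\) and \(S^m\) do not depend on \(m\), although the
outcome rule may.

A bidder \textbf{reports} \(x\) if she plays \(S^m(x)\). At a profile of reports
\(v\), of any length, let \(q_i(v)\) be bidder \(i\)'s probability of winning and
\(t_i(v)\) her expected payment. Utility and revenue are
\[
  u_i(v)=v_iq_i(v)-t_i(v),\qquad R(v)=\sum_i t_i(v).
\]
Let \(Q_n(x)\), \(T_n(x)\), and \(U_n(x)\) be the means of \(q_1\), \(t_1\), and
\(u_1\) at \((x,Y)\) when there are \(n\) buyers in all. Let \(Q\), \(T\), and
\(U\) be their averages with weights \(p_n\), so that \(U(x)=\E[u_1(x,Y)]\). As
in \citet{Zeng}, \(\E\sum_{i\le N}|t_i(V)|\) is finite, prescribed strategies
have finite expected payoffs, and all expectations in the definitions below are
well defined.

An auction is \textbf{Bayesian incentive-compatible (BIC)} if the prescribed
strategy is a best response for every value. It is \textbf{individually rational
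(IR)} if that strategy gives every value a nonnegative expected payoff. Both
conditions are imposed for each \(n\) in a lit auction, and on average over \(n\)
in a dark one. A lit (dark) auction is \textbf{optimal} if it maximizes
\(\E[R(V)]\) among BIC and IR lit (dark) auctions.

\begin{lemma}\label{lem:myerson}
  A BIC and IR auction, lit or dark, is optimal if and only if \(U(0)=0\) and,
  for every \(n\), every \(i\), and almost every \(v\in[0,1]^n\),
  \begin{equation}\label{eq:alloc}
    q_i(v)=\one\{v_i>\rho,\ v_{-i}<v_i\}.
  \end{equation}
  In that case \(U(x)=\one\{x>\rho\}\int_\rho^xG(s)\,ds\). If the auction is lit,
  then also, for almost every \(x\),
  \begin{equation}\label{eq:Tn}
    T_n(x)=\one\{x>\rho\}\Big(\rho F(x)^{n-1}
      +\int_\rho^x\big[F(x)^{n-1}-F(s)^{n-1}\big]\,ds\Big).
  \end{equation}
\end{lemma}

\begin{example}\label{ex:fp}
  In the \textbf{dark first-price auction} with reserve \(\rho\), each bidder
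  abstains or submits a bid of at least \(\rho\). The highest bidder wins and
  pays her bid, and the others pay nothing. Values \(x\le\rho\) abstain, and for
  them we set \(\beta(x)=0\). Values \(x>\rho\) bid
  \begin{equation}\label{eq:beta}
    \beta(x)=x-\frac{\int_\rho^xG(s)\,ds}{G(x)}
      =\rho+\int_\rho^x\Big[1-\frac{G(s)}{G(x)}\Big]ds .
  \end{equation}
  This bid rises continuously and strictly from \(\rho\). A buyer of value \(x\)
  who bids \(\beta(x')\) earns \((x-x')G(x')+\int_\rho^{x'}G\), which is at most
  \(\one\{x>\rho\}\int_\rho^xG\) because \(G\) is increasing. Bids outside the
  range of \(\beta\) do no better. The auction is thus BIC and IR, and it is
  optimal by Lemma~\ref{lem:myerson}.
\end{example}

\section{Identity Compatibility}
\label{sec:identity}

Before play, the seller or a buyer may create additional bidders, called
\textbf{shills}, at no cost. A buyer values the object whichever of her
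identities wins it, and bears the payments of all of them. The seller's revenue
counts only payments made by real buyers.

\begin{definition}
  An auction is \textbf{Bayesian buyer identity-compatible} if no buyer of value
  \(x\) can expect more than \(U(x)\) by creating a fixed finite number of shills
  and choosing strategies for all her identities, while her rivals play as
  prescribed. In a lit auction, these strategies may depend on the announced
  number of bidders.
\end{definition}

Suppose the buyers have values \(v\in[0,1]^n\) and play \(S^{n+k}\). Let
\(P_k(v)\) be the supremum of their total expected payment over all strategies of
\(k\) shills. In particular, \(P_0=R\).

\begin{definition}
  A lit auction is \textbf{ex-post seller identity-compatible} if
  \[
    \E[P_k(V)\mid N=n]\le\E[R(V)\mid N=n]\qquad\text{for all }n,k\ge1 .
  \]
  A dark auction is \textbf{ex-post seller identity-compatible} if
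  \(\E[\sup_{k\ge0}P_k(V)]\le\E[R(V)]\).
\end{definition}

\begin{definition}
  An auction is \textbf{ex-post IR} if \(u_i(v)\ge0\) for every profile \(v\) and
  every \(i\).
\end{definition}

\noindent\textbf{Example~\ref{ex:fp} (continued).}
The dark first-price auction has all three properties. A seller's shill can
displace the winner but cannot raise her payment. A buyer with several
identities fares as if she had placed only her highest bid. Finally,
\(\beta(x)\le x\).

\section{Main Results}
\label{sec:results}

We begin with the two impossibility results.

\begin{theorem}[\citealp{Zeng}]\label{thm:ir}
  An optimal lit auction that is ex-post seller identity-compatible is not
  ex-post IR.
\end{theorem}

\paragraph{Proof Sketch.}
With two bidders, a value \(x>\rho\) wins with probability \(F(x)\) and pays more
than \(\rho F(x)\) on average. If she is not charged when she loses, some
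opposing report makes her pay more than \(\rho\). The seller can supply that
report to a lone buyer, who would otherwise pay \(\rho\). See
Appendix~\ref{app:ir}.

\begin{theorem}[\citealp{Zeng}]\label{thm:bb}
  An optimal lit auction that is ex-post seller identity-compatible is not
  Bayesian buyer identity-compatible.
\end{theorem}

\paragraph{Proof Sketch.}
A shill who reports below the reserve only moves money between the two sides.
Either side could use it, so both must be indifferent to it. Then two reports
below the reserve cannot earn a subsidy, and a lone buyer with two identities
cannot get the object for less than \(\rho\). Together, these facts again let the
seller overcharge a lone buyer. See Appendix~\ref{app:bb}.

\bigskip

We now turn to the main theorem.

\begin{theorem}[\citealp{Zeng}]\label{thm:dark}
  Let an optimal dark auction be ex-post seller identity-compatible, Bayesian
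  buyer identity-compatible, and ex-post IR. Then it is essentially the dark
  first-price auction with reserve \(\rho\): for every \(n\), every \(i\), and
  almost every \(v\in[0,1]^n\), the allocation is \eqref{eq:alloc} and
  \[
    t_i(v)=\beta(v_i)\,q_i(v).
  \]
\end{theorem}

\paragraph{Proof Sketch.}
The seller's constraint lets a group of buyers keep its total utility whenever
the rivals fail to outbid it, which happens with probability \(G(\bar v)\). The
buyer's constraint caps what the group can expect at \(U(\bar v)\). Total utility
at \(v\) is therefore at most \(U(\bar v)/G(\bar v)\). These two quantities have
the same mean, so no step has any slack. Applied to a lone buyer, this determines
her payment against every profile of rivals. See Appendix~\ref{app:dark}.

\section{Discussion}
\label{sec:discussion}

Until its last line, the proof of Theorem~\ref{thm:dark} uses optimality and
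regularity for one purpose: entrants below the highest value must leave the
allocation to the existing bidders unchanged. Consider any dark auction with this
property that is ex-post IR and identity-compatible in both senses. The same
lines show that, almost surely,
\[
  u_1(X,Y)=\one\{Y<X\}\,\frac{U(X)}{G(X)} .
\]
Only the highest buyer receives any utility, and the amount depends on her value
alone.

\citet{Zeng} also treats posted prices, irregular distributions, and
interdependent values. We do not reprove those extensions.

\section{Concluding Remarks}
\label{sec:conclusion}

The conclusion of Theorem~\ref{thm:dark} is read off from the smallest market,
but the proof lets a buyer impersonate markets of every size. We do not know
whether the theorem survives when a buyer can create only a bounded number of
shills.

\appendix

\section{Omitted Proofs}
\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:myerson}}

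BIC gives \(U(x)\ge U(x')+(x-x')Q(x')\) for all \(x,x'\), and hence
\(U(x)=U(0)+\int_0^xQ\). Integrating by parts,
\(\E[T(X)]=\E[\phi(X)Q(X)]-U(0)\). By \eqref{eq:count} and IR,
\[
  \E[R(V)]=\E\Big[\sum_{i\le N}\phi(V_i)q_i(V)\Big]-\lambda U(0)
  \le\E\big[\max\{\phi(\bar V),0\}\big].
\]
By regularity and full support, equality holds exactly when \(U(0)=0\) and
\eqref{eq:alloc} holds almost everywhere for every \(n\). The second-price auction
with reserve \(\rho\), lit or dark, is BIC and IR and attains the bound. This
proves the equivalence. By \eqref{eq:alloc}, \(Q(x)=\one\{x>\rho\}G(x)\) almost
everywhere, which gives the formula for \(U\).

In a lit auction, \(U_n(0)\ge0\) and \(\sum_np_nU_n(0)=0\), so every \(U_n(0)\)
is zero. BIC at \(n\) then gives \(T_n(x)=xQ_n(x)-\int_0^xQ_n\), where
\(Q_n(x)=\one\{x>\rho\}F(x)^{n-1}\) almost everywhere. This is \eqref{eq:Tn}.
\qed

\subsection{Proof of Theorem~\ref{thm:ir}}
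\label{app:ir}

Let the auction be lit, optimal, and ex-post seller identity-compatible. Put
\(L=[0,\rho)\), \(H=(\rho,1]\), and \(r=\rho(1-F(\rho))\). By \eqref{eq:Tn}, the
expected revenue from a lone buyer is \(r\). Shills can make any reports, so
\(P_k(x)\ge t_1(x,y)\) for all \(y\in[0,1]^k\). Averaging over \(y\), and using the
seller's constraint at \(n=1\), we get
\begin{equation}\label{eq:ceiling}
  P_k(X)\ge T_{k+1}(X)\ge0\ \text{ almost surely},\qquad \E[P_k(X)]\le r .
\end{equation}
As \(x\to1\), formula \eqref{eq:Tn} for \(T_2(x)\) tends to
\(\rho+\int_\rho^1(1-F)>\rho\). So \(P_1>\rho\) almost everywhere near \(1\), and
\eqref{eq:ceiling} implies that
\begin{equation}\label{eq:bargain}
  P_1<\rho\ \text{ on a subset of \(H\) of positive measure.}
\end{equation}

Now suppose the auction is also ex-post IR. With two bidders, almost every
\(x\in H\) pays at most \(P_1(x)\) against a lower report. She loses against
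almost every higher report, and then pays at most zero. With \eqref{eq:Tn}, this
gives
\[
  \rho F(x)\le T_2(x)\le P_1(x)F(x),
\]
contradicting \eqref{eq:bargain}. \qed

\subsection{Proof of Theorem~\ref{thm:bb}}
\label{app:bb}

Statements \eqref{eq:ceiling} and \eqref{eq:bargain} did not use ex-post IR, so
they hold here. Suppose the auction is Bayesian buyer identity-compatible.

\paragraph{Step~1: Both sides are indifferent to a low shill.}
Let \(Z\) be an independent draw from \(F\) conditioned on \(L\). Consider the
plan in which a buyer reports her value \(X\) and adds one shill who reports
\(Z\). Let \(w\) be her payoff against the rivals \(Y\). With \(n\) buyers in all,
\(w\ge-P_n(X)-P_n(Z)\). By \eqref{eq:ceiling}, this bound is nonpositive and has
mean at least \(-r-r/F(\rho)\), whatever \(n\) is. The negative part of \(w\) is
thus integrable, and we may take expectations in any order.

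By \eqref{eq:alloc}, the shill does not win and changes nobody's allocation. By
\eqref{eq:Tn}, its expected payment is zero for each \(n\). Hence
\[
  \E[w]=\E[U(X)]+\sum_{n\ge1}p_n\delta_n,\qquad
  \delta_n=\E\big[t_1(V)-t_1(V,Z)\mid N=n\big].
\]
By anonymity, \(n\delta_n\) is the revenue the seller would lose by using this
shill against \(n\) buyers, so \(\delta_n\ge0\). The buyer's constraint gives
\(\E[w\mid X,Z]\le U(X)\). Therefore \(\delta_1=0\), and
\(\E[w\mid X,Z]=U(X)\) almost surely. The latter says that the plan is almost
surely a best response.

\paragraph{Step~2: The seller can overcharge a lone buyer.}
Since \(\delta_1=0\) and the shill pays zero on average,
\(\E[t_1(X,Z)]=\E[R(X,Z)]=r\). Since \(t_1(X,Z)\le P_1(X)\), \eqref{eq:ceiling}
forces \(t_1(X,Z)=P_1(X)\) almost surely. By anonymity,
\begin{equation}\label{eq:lowpair}
  R(x,z)=P_1(x)+P_1(z)\ge0\qquad\text{for almost every }(x,z)\in L\times L .
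\end{equation}
Fix such a pair for which the plan is a best response and neither report wins.
When the buyer has no rivals, the plan earns her \(-R(x,z)\le0\). She can
recognize this event, because two bidders are announced, and it has probability
\(p_1>0\). On this event alone she could switch to reports
\((x',z')\in H\times L\), almost all of which win, and earn \(x-R(x',z')\). Hence
\(R(x',z')\ge x\). Letting \(x\uparrow\rho\) along such pairs gives \(R\ge\rho\)
almost everywhere on \(H\times L\).

But \(\E[R(X,Z)]=r=\rho\Pr(X\in H)\). So \(R=0\) almost everywhere on
\(L\times L\), and by \eqref{eq:lowpair}, \(P_1=0\) almost everywhere on \(L\). For
almost every \((x',z')\in H\times L\) we conclude that
\[
  \rho\le R(x',z')\le P_1(x')+P_1(z')=P_1(x'),
\]
contradicting \eqref{eq:bargain}. \qed

\subsection{Proof of Theorem~\ref{thm:dark}}
\label{app:dark}

For a profile \(v\) of length \(n\ge1\) and any further profile \(y\), let
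\[
  W(v\mid y)=\sum_{i\le n}u_i(v,y)
\]
be the total utility of the bidders in \(v\) when those in \(y\) join them. Write
\(W(v)\) when \(y\) is empty. By ex-post IR, \(W\ge0\).

\paragraph{Step~1: Each side's constraint bounds total utility.}
Since \(P_0=R\), the seller's constraint forces \(\sup_kP_k(V)=R(V)\) almost
surely. The seller's shills could report \(Y\), so the arrival of \(Y\) does not
raise the total payment of the buyers in \(V\). If \(Y<\bar V\), then by
\eqref{eq:alloc} it does not change their allocation either.\footnote{Given its
length, the profile \((V,Y)\) consists of independent draws from \(F\), so
\eqref{eq:alloc} holds there almost surely.} As \(W\ge0\) in any case,
\begin{equation}\label{eq:seller}
  W(V\mid Y)\ge W(V)\,\one\{Y<\bar V\}\qquad\text{almost surely.}
\end{equation}
A buyer of value \(\bar v\) can submit all the reports in \(v\). Against rivals
\(y\) she then earns \(\sum_{i\le n}[\bar v\,q_i(v,y)-t_i(v,y)]\ge W(v\mid y)\).
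The buyer's constraint therefore gives
\begin{equation}\label{eq:buyer}
  U(\bar v)\ge\E[W(v\mid Y)]\qquad\text{for every }v .
\end{equation}

\paragraph{Step~2: The bounds close into a loop.}
Apply \eqref{eq:count} to \(g=u_1\) and to \(g(x,y)=\one\{y<x\}U(x)/G(x)\). Both
have mean \(\E[U(X)]\) at \((X,Y)\). This gives the first equality in
\[
  \E[W(V)]
  =\E\left[\frac{U(\bar V)}{G(\bar V)}\right]
  \overset{\eqref{eq:buyer}}{\ge}
  \E\left[\frac{W(V\mid Y)}{G(\bar V)}\right]
  \overset{\eqref{eq:seller}}{\ge}
  \E\left[\frac{W(V)\,\one\{Y<\bar V\}}{G(\bar V)}\right]
  =\E[W(V)],
\]
and the last is the definition of \(G\). Payments are integrable, so
\(\E[W(V)]\) is finite. Hence \eqref{eq:seller} is an equality almost surely.

\paragraph{Step~3: Equality for a lone buyer is the first-price rule.}
The event \(N=1\) has positive probability, and on it equality in
\eqref{eq:seller} reads
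\[
  u_1(X,Y)=u_1(X)\,\one\{Y<X\}\qquad\text{almost surely.}
\]
Averaging over \(Y\) gives \(u_1(X)=U(X)/G(X)\). By Lemma~\ref{lem:myerson} and
\eqref{eq:beta}, almost surely,
\[
  t_1(X,Y)=Xq_1(X,Y)-\frac{U(X)}{G(X)}\,\one\{Y<X\}=\beta(X)\,q_1(X,Y).
\]
Every \(p_n\) is positive and the auction is anonymous, so this holds for every
bidder at almost every profile of every length. \qed

\end{document}
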